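\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbf E}
\newcommand{\real}{\mathbf R}
\newcommand{\torus}{\mathbf T}
\newcommand{\F}{\mathcal F}
\newcommand{\normal}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathrm D}
\renewcommand{\d}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{An Elementary Convergence Proof for\\ Derivative-free Multiscale Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Sampling a Bayesian posterior with Langevin dynamics requires derivatives of the forward model, which are often out of reach.
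    Pavliotis, Stuart and Vaes replaced them by finite differences along fast Ornstein--Uhlenbeck processes,
    and showed that the resulting dynamics converges pathwise to the Langevin diffusion, with explicit rates.
    Their proof combines Poisson equations, a mollification, It\^o's formula,
    martingale inequalities and a bound on the maximum of the fast processes.
    In this paper we prove the same theorem with none of these tools.
    We bound the error, path by path, by a single fluctuation integral taken along the limiting trajectory,
    and we estimate this integral using the fundamental theorem of calculus and H\"older's inequality.
    The argument also applies to the time discretization,
    for which it controls all moments of the maximal error with no logarithmic loss.
\end{abstract}

\begin{quotation}
    \noindent\textbf{AMS subject classifications}: 62F15, 65C30, 60H10, 34C29.
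\end{quotation}

\section{Introduction}

\subsection{Overview}

Suppose that a parameter $\theta$ in the torus $\torus^d$ is to be recovered from an observation
\[
    y = G(\theta) + \eta, \qquad \eta \sim \normal(0, \Gamma),
\]
where $G\colon \torus^d \to \real^K$ is the forward model and $\Gamma$ is positive definite.
Under a uniform prior, the posterior density is proportional to $\e^{-\Phi}$, with
\[
    \Phi(\theta) = \frac12 \bigl\langle G(\theta) - y, \, \Gamma^{-1} \bigl(G(\theta) - y\bigr) \bigr\rangle.
\]
A standard tool for exploring this density is the equation
\begin{equation}
    \label{eq:limit}
    \d \vartheta_t = - \nabla \Phi(\vartheta_t) \, \d t + \nu \sqrt{2} \, \d w_t, \qquad \vartheta_0 = \theta_0,
\end{equation}
in which $w$ is a standard Brownian motion in $\real^d$.
The choice $\nu = 0$ gives gradient descent, and the choice $\nu = 1$ gives the overdamped Langevin diffusion.

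Pavliotis, Stuart and Vaes~\cite{PSV} approximate~\eqref{eq:limit} by a fast/slow system that uses values of $G$ only.
The system has two small parameters: the finite difference step $\sigma$,
and the correlation time $\delta^2$ of the random directions in which the differences are taken.
Their main theorem states that the pathwise error on a bounded time interval is of order $\delta + \sigma$ if $G$ is of class~$C^2$,
and of order $\delta + \sigma^2$ if $G$ is of class~$C^3$.
Our purpose is to give a short, self-contained proof of this theorem.

\subsection{Literature Review}
\label{sub:literature}

The method of~\cite{PSV} grew out of an optimization algorithm of Haber, Lucka and Ruthotto~\cite{HLR}.
Its analysis in~\cite{PSV} follows the corrector approach to averaging of~\cite[Chapter~17]{PS}.
One solves a Poisson equation for the generator of the fast processes, and a second one when $G \in C^3$,
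and then applies It\^o's formula to the solution.
The corrector contains $\nabla \Phi$, which need not be twice differentiable, so $\Phi$ is first mollified.
The remainder terms are controlled by moment inequalities for stochastic integrals
and by a logarithmic bound on the running maximum of an Ornstein--Uhlenbeck process.
The numerical scheme is treated by a separate argument, based on a finite-memory approximation of the fast processes.
Correctors remain the usual route to sharp strong rates in averaging; see, for instance,~\cite{RX,KM}.

The closest later work is that of Della Noce and Vaes~\cite{DV}.
They extend the method to potentials of the form $\ell \circ G$,
make the dependence of the strong error on the number of particles explicit,
sharpen the discrete-time estimate, and study the long-time behavior.
We have consulted only the opening sections of~\cite{DV}, so our comparison of proofs is with~\cite{PSV},
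and we claim no priority for the refinements of the estimates that our argument yields.
Weak error estimates for a closely related scheme are proved in~\cite{BR}.

Our proof draws on older ideas.
Evaluating the fluctuating drift along the averaged trajectory, and then applying Gr\"onwall's inequality,
is classical for differential equations with a rapidly varying random input;
see Khasminskii~\cite{Kh} and~\cite[Chapter~7]{FW}.
Estimating the moments of an integral by differentiating its $p$-th power twice and conditioning on the past
is the method of Gerencs\'er~\cite{Ge}; for sums, see Rio~\cite{Rio} and Dedecker and Doukhan~\cite{DD}.
Conditional versions of Gerencs\'er's inequalities are applied to Langevin algorithms with dependent data in~\cite{BCMRSZ},
and maximal inequalities under conditions of a similar type are found in~\cite{DR,MP}.
Lemma~\ref{lemma:maximal} below belongs to this family.
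We prove it in full, obtaining the supremum by running the moment computation also for the integral reflected at its running maximum.
Lastly, bias estimates for Gaussian finite differences are standard in derivative-free optimization~\cite{NS}.

\subsection{Our Contributions}

The contribution of this paper is a proof, with the following features.
\begin{itemize}
    \item
        The theorem is reduced to a pathwise inequality, equation~\eqref{eq:pathwise}.
        The obstacle to the classical argument is that the Lipschitz constant of the drift is random and unbounded,
        so that Gr\"onwall's inequality produces a random exponential.
        We treat the Lipschitz constant as one more coordinate of the fluctuation,
        after which no exponential moment has to be estimated.

    \item
        Apart from the Gaussian transition law of the fast processes, no stochastic calculus is used.
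        The two regularity classes and the two values of $\nu$ are handled together;
        the third derivative of $G$ enters only through the error of a central difference.

    \item
        The same two steps prove the discrete-time theorem of~\cite{PSV} in a stronger form,
        and all constants are independent of the number of particles.
\end{itemize}
Section~\ref{sec:method} recalls the method and states the results,
and Section~\ref{sec:conclusions} discusses the scope of the argument.
The proofs occupy Appendix~\ref{sec:proofs}, and the one lemma that they require is proved in Appendix~\ref{sec:auxiliary}.

\section{Presentation of the Method and Main Results}
\label{sec:method}

We identify functions on $\torus^d$ with periodic functions on $\real^d$,
and we solve all equations in $\real^d$ from a common representative of $\theta_0$.
Errors are measured in the Euclidean norm, which dominates the distance on the torus.

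\subsection{Continuous-time Dynamics}

For $\sigma > 0$, $J \geq 1$ and $\Xi = (\xi^{(1)}, \dotsc, \xi^{(J)}) \in (\real^d)^J$,
let $v(\theta) = \Gamma^{-1}\bigl(G(\theta) - y\bigr)$ and
\[
    f(\theta, \xi) = - \left\langle v(\theta), \frac{G(\theta + \sigma \xi) - G(\theta)}{\sigma} \right\rangle \xi,
    \qquad
    F(\theta, \Xi) = \frac1J \sum_{j=1}^J f\bigl(\theta, \xi^{(j)}\bigr).
\]
The system to which the main theorem of~\cite{PSV} applies is
\begin{subequations}
\label{eq:system}
\begin{align}
    \d \theta_t &= F(\theta_t, \Xi_t) \, \d t + \nu \sqrt{2} \, \d w_t, \\
    \d \xi^{(j)}_t &= - \frac{1}{\delta^2} \, \xi^{(j)}_t \, \d t + \frac{\sqrt{2}}{\delta} \, \d w^{(j)}_t, \qquad j = 1, \dotsc, J.
\end{align}
\end{subequations}
The standard Brownian motions $w, w^{(1)}, \dotsc, w^{(J)}$ are independent of each other and of $(\theta_0, \Xi_0)$,
and $w$ is the same as in~\eqref{eq:limit}.
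We assume that $\Xi_0 \sim \normal(0, I_{dJ})$, so that $\xi^{(j)}_t \sim \normal(0, I_d)$ at all times.
The law of $\theta_0$ is arbitrary, and $\theta_0$ may depend on $\Xi_0$.

\subsection{Numerical Discretization}

Given a time step $\Delta > 0$, set $\alpha = \e^{-\Delta/\delta^2}$.
The scheme analyzed in~\cite{PSV} starts from $(\hat\theta_0, \hat\Xi_0) = (\theta_0, \Xi_0)$ and iterates
\begin{subequations}
\label{eq:scheme}
\begin{align}
    \hat\theta_{n+1} &= \hat\theta_n + \Delta \, F(\hat\theta_n, \hat\Xi_n) + \nu \sqrt{2} \, \bigl(w_{(n+1)\Delta} - w_{n\Delta}\bigr), \\
    \label{eq:scheme_fast}
    \hat\xi^{(j)}_{n+1} &= \alpha \, \hat\xi^{(j)}_n + \sqrt{1 - \alpha^2} \, x^{(j)}_n, \qquad j = 1, \dotsc, J,
\end{align}
\end{subequations}
where the $x^{(j)}_n$ are $\normal(0, I_d)$ vectors, independent of each other and of $(\theta_0, \Xi_0, w)$.
Here we also allow $\delta = 0$, with $\alpha = 0$; the directions are then drawn afresh at every step.

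\subsection{Main Results}

The first statement is~\cite[Theorem~2.1]{PSV}, with a constant that does not depend on $J$.

\begin{theorem}
    \label{thm:continuous}
    Let $\beta \in \{1, 2\}$, $G \in C^{\beta+1}(\torus^d, \real^K)$ and $\nu \in \{0, 1\}$.
    For every $p \geq 1$ and $T > 0$, there is a constant $C = C(p, T, d, G, \Gamma, y)$ such that
    the solutions of~\eqref{eq:system} and~\eqref{eq:limit} satisfy, for all $J \geq 1$, $\delta > 0$ and $\sigma > 0$,
    \[
        \E \left( \sup_{0 \leq t \leq T} |\theta_t - \vartheta_t|^p \right) \leq C \bigl( \delta^p + \sigma^{\beta p} \bigr).
    \]
\end{theorem}

The second statement concerns the numerical scheme.

\begin{theorem}
    \label{thm:discrete}
    Under the same assumptions, and with a constant of the same form,
    the solutions of~\eqref{eq:scheme} and~\eqref{eq:limit} satisfy, for all $J \geq 1$, $\delta \geq 0$, $\sigma > 0$ and $\Delta > 0$,
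    \[
        \E \left( \max_{0 \leq n \leq T/\Delta} |\hat\theta_n - \vartheta_{n\Delta}|^p \right)
        \leq C \bigl( \Delta^{p/2} + \min\{\delta, 1\}^p + \sigma^{\beta p} \bigr).
    \]
\end{theorem}

\begin{remark}
    The estimate in~\cite[Theorem~2.2]{PSV} is for $p = 2$, has the maximum outside the expectation,
    and has $\delta^2 \log(1 + \delta^{-1})$ as its middle term.
    It follows from Theorem~\ref{thm:discrete}, because $\min\{\delta, 1\}^2 \log 2 \leq \delta^2 \log(1 + \delta^{-1})$ for all $\delta > 0$.
\end{remark}

\begin{remark}
    The proofs use only two properties of $v$: it belongs to $C^1(\torus^d, \real^K)$, and $\nabla \Phi = (\D G)^{\mathsf T} v$.
    They therefore apply unchanged to the potentials $\Phi = \ell \circ G$ of~\cite{DV}, for any $\ell \in C^2(\real^K)$, on taking $v = (\nabla \ell) \circ G$.
\end{remark}

\section{Conclusions and Perspectives for Future Work}
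\label{sec:conclusions}

We have derived the strong error estimates for~\eqref{eq:system} and~\eqref{eq:scheme} from one pathwise inequality and one moment computation.
Two features of the system make this possible.
The noise in the slow equation is additive, so it cancels from the error.
The fast processes evolve autonomously, so the whole limiting trajectory can be regarded as known at time zero,
and its lack of smoothness never matters.

Like the theorems of~\cite{PSV}, the results are confined to bounded time intervals and to additive noise.
Compactness of the torus is used only to bound $G$ and its derivatives.
To treat Gaussian priors and unbounded forward models on $\real^d$ in the same way,
one would need, among other things, a substitute for the a priori bound~\eqref{eq:crude}; we have not pursued this.

\appendix
\section{Proof of the Main Results}
\label{sec:proofs}

By Jensen's inequality, we may assume that $p \geq 4$ is an even integer.
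We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.
The letter $C$ stands for constants, varying from line to line, that depend only on $(p, T, d, G, \Gamma, y)$.

We begin with two estimates on the drift.
Since $G$ and $\D G$ are Lipschitz, the quotient $\sigma^{-1}\bigl(G(\theta + \sigma \xi) - G(\theta)\bigr)$
and its $\theta$-derivative are bounded by $C|\xi|$.
Its $\xi$-derivative is $\D G(\theta + \sigma \xi)$, which is bounded, as are $v$ and $\D v$.
The product rule therefore gives
\begin{equation}
    \label{eq:growth}
    |f(\theta, \xi)| + |\D_\theta f(\theta, \xi)| \leq C |\xi|^2,
    \qquad |\D_\xi f(\theta, \xi)| \leq C |\xi|.
\end{equation}
In particular, given the driving paths, \eqref{eq:limit} and the slow equation in~\eqref{eq:system} are integral equations with unique global solutions.
Next, let $\bar f(\theta) = \E f(\theta, Z)$ with $Z \sim \normal(0, I_d)$.
As $Z$ and $-Z$ have the same law,
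\[
    \bar f(\theta) = - \E \left[ \left\langle v(\theta), \frac{G(\theta + \sigma Z) - G(\theta - \sigma Z)}{2 \sigma} \right\rangle Z \right].
\]
By Taylor's formula, the central difference is within $C \sigma^\beta |Z|^{\beta + 1}$ of $\D G(\theta) Z$.
Since $\E \bigl[ \langle v, \D G \, Z \rangle Z \bigr] = (\D G)^{\mathsf T} v = \nabla \Phi$, it follows that
\begin{equation}
    \label{eq:bias}
    |\bar f(\theta) + \nabla \Phi(\theta)| \leq C \sigma^\beta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
    Append to $f$ the function that controls its Lipschitz constant, by setting
    \[
        h(\theta, \xi) = \bigl(f(\theta, \xi), |\xi|^2\bigr) \in \real^{d+1},
        \qquad \bar h(\theta) = \E h(\theta, Z) = \bigl(\bar f(\theta), d\bigr).
    \]
    The fluctuation of $h$ along the \emph{limiting} trajectory, and the size of its integral, are
    \begin{equation}
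        \label{eq:fluctuation}
        X_s = \frac1J \sum_{j=1}^J h\bigl(\vartheta_s, \xi^{(j)}_s\bigr) - \bar h(\vartheta_s),
        \qquad
        R = \sup_{0 \leq t \leq T} \left| \int_0^t X_s \, \d s \right|.
    \end{equation}

    \medskip\noindent\textbf{Step 1: the error is bounded pathwise by $C(R + \sigma^\beta)$.}
    Let $e_t = \theta_t - \vartheta_t$ and $L_s = \frac1J \sum_{j=1}^J |\xi^{(j)}_s|^2$.
    The last coordinate of $X_s$ is $L_s - d$, so $\int_0^T L_s \, \d s \leq dT + R$.
    The noise cancels from the error, which leaves $e_t = \int_0^t \bigl( F(\theta_s, \Xi_s) + \nabla \Phi(\vartheta_s) \bigr) \, \d s$.
    By~\eqref{eq:growth}, we have the a priori bound
    \begin{equation}
        \label{eq:crude}
        \sup_{0 \leq t \leq T} |e_t| \leq C \int_0^T (L_s + 1) \, \d s \leq C (1 + R).
    \end{equation}
    For a finer bound, split the error as
    \begin{equation}
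        \label{eq:split}
        e_t = \int_0^t \bigl( F(\theta_s, \Xi_s) - F(\vartheta_s, \Xi_s) \bigr) \, \d s
        + \int_0^t \bigl( F(\vartheta_s, \Xi_s) - \bar f(\vartheta_s) \bigr) \, \d s
        + \int_0^t \bigl( \bar f(\vartheta_s) + \nabla \Phi(\vartheta_s) \bigr) \, \d s.
    \end{equation}
    By~\eqref{eq:growth}, \eqref{eq:fluctuation} and~\eqref{eq:bias} respectively,
    the three terms are at most $C \int_0^t L_s |e_s| \, \d s$, $R$ and $C \sigma^\beta$ in norm.
    Gr\"onwall's inequality gives
    \begin{equation}
        \label{eq:fine}
        \sup_{0 \leq t \leq T} |e_t| \leq \bigl( R + C \sigma^\beta \bigr) \, \e^{C (dT + R)}.
    \end{equation}
    Using~\eqref{eq:fine} when $R \leq 1$ and~\eqref{eq:crude} when $R > 1$, we find that in both cases
    \begin{equation}
        \label{eq:pathwise}
        \sup_{0 \leq t \leq T} |e_t| \leq C \bigl( R + \sigma^\beta \bigr).
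    \end{equation}

    \medskip\noindent\textbf{Step 2: $\|R\|_p \leq C \delta$.}
    Let $\F_r$ be generated by $\theta_0$, the \emph{entire} path of $w$, and $(\Xi_u)_{u \leq r}$.
    Every $\vartheta_s$ is a function of $(\theta_0, w)$, and hence is $\F_0$-measurable; in particular, $X$ is adapted.
    Fix $j$ and $r < s$, and abbreviate $\xi = \xi^{(j)}$.
    The Ornstein--Uhlenbeck transition is
    \begin{equation}
        \label{eq:transition}
        \xi_s = \rho \, \xi_r + \sqrt{1 - \rho^2} \, Z,
        \qquad Z \sim \normal(0, I_d) \text{ independent of } \F_r,
    \end{equation}
    with $\rho = \e^{-(s-r)/\delta^2}$.
    As $1 - \sqrt{1 - \rho^2} \leq \rho$, we have $|\xi_s - Z| \leq \rho \, (|\xi_r| + |Z|)$.
    Both $\xi_s$ and $Z$ lie in the centered ball of radius $|\xi_r| + |Z|$, so the bound $|\D_\xi h| \leq C |\xi|$ from~\eqref{eq:growth} yields
    \[
        |h(\vartheta_s, \xi_s) - h(\vartheta_s, Z)| \leq C \rho \, \bigl(|\xi_r| + |Z|\bigr)^2.
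    \]
    Now condition on $\F_r$. Since $\E \bigl( h(\vartheta_s, Z) \mid \F_r \bigr) = \bar h(\vartheta_s)$, we obtain
    \begin{equation}
        \label{eq:memory}
        \bigl| \E \bigl( h(\vartheta_s, \xi_s) \mid \F_r \bigr) - \bar h(\vartheta_s) \bigr| \leq C \rho \, \bigl(1 + |\xi_r|^2\bigr).
    \end{equation}
    This also holds for $s = r$, with $\rho = 1$, because $|h| \leq C |\xi|^2$.
    Averaging over $j$ and recalling that $\xi_r \sim \normal(0, I_d)$, we arrive at
    \[
        \bigl\| \E ( X_s \mid \F_r ) \bigr\|_p \leq C \e^{-(s-r)/\delta^2}, \qquad 0 \leq r \leq s \leq T.
    \]
    Lemma~\ref{lemma:maximal}, applied to each coordinate of $X$ with $\gamma(u) = C \e^{-u/\delta^2}$, gives $\|R\|_p \leq C \delta$.
    Together with~\eqref{eq:pathwise}, this proves the theorem.
\end{proof}

\begin{remark}
    If $\theta_0$ is independent of $\Xi_0$, then $\delta$ can be replaced by $\delta/\sqrt{J}$ in Theorem~\ref{thm:continuous}.
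    Indeed, the vector $U_j$ whose norm is bounded in~\eqref{eq:memory} is a function of $\vartheta_s$ and $\xi^{(j)}_r$,
    and given $(\theta_0, w)$ the $U_j$ are then independent and centered.
    For such vectors, the Marcinkiewicz--Zygmund inequality gives $\|\sum_j U_j\|_p^2 \leq C \sum_j \|U_j\|_p^2$.
    Applied conditionally on $(\theta_0, w)$, it shows that $\gamma$ may be divided by $\sqrt{J}$.
\end{remark}

\subsection{Analysis of the Discrete-time Numerical Method}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
    Write $n(s) = \lfloor s/\Delta \rfloor$ and $[s] = n(s) \Delta$, and extend the iterates to continuous time by
    \[
        \Xi_s = \hat\Xi_{n(s)}, \qquad
        \theta_t = \theta_0 + \int_0^t F(\hat\theta_{n(s)}, \Xi_s) \, \d s + \nu \sqrt{2} \, w_t,
    \]
    so that $\theta_{n\Delta} = \hat\theta_n$.
    Define $e$, $L$, $\F_r$, $X$ and $R$ from these processes as before, except that $\vartheta_{[s]}$ replaces $\vartheta_s$ in~\eqref{eq:fluctuation}.

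    \medskip\noindent\textbf{Step 1.}
    The bound~\eqref{eq:crude} is unchanged.
    The identity~\eqref{eq:split} holds with $\theta_{[s]}$ and $\vartheta_{[s]}$ as the arguments of $F$ and $\bar f$.
    Since $\nabla \Phi$ is Lipschitz, the function $e^*_t = \sup_{s \leq t} |e_s|$ satisfies
    \[
        e^*_t \leq C \int_0^t L_s \, e^*_s \, \d s + R + C \sigma^\beta + C B,
        \qquad B = \int_0^T |\vartheta_s - \vartheta_{[s]}| \, \d s.
    \]
    Gr\"onwall's inequality when $R \leq 1$, and~\eqref{eq:crude} when $R > 1$, give $e^*_T \leq C (R + \sigma^\beta + B)$.
    The drift in~\eqref{eq:limit} is bounded and $s - [s] \leq \min\{\Delta, T\}$,
    so $\|\vartheta_s - \vartheta_{[s]}\|_p \leq C \sqrt{\Delta}$ and hence $\|B\|_p \leq C \sqrt{\Delta}$.

    \medskip\noindent\textbf{Step 2.}
    Each $\xi^{(j)}_s$ is again $\normal(0, I_d)$, so $\|\E(X_s \mid \F_r)\|_p \leq \|X_s\|_p \leq C$.
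    If $s - r > \Delta$, then $n(s) > n(r)$, and iterating~\eqref{eq:scheme_fast} gives~\eqref{eq:transition} with
    \[
        \rho = \alpha^{n(s) - n(r)} \leq \e^{-(s - r - \Delta)/\delta^2},
    \]
    where the exponential is read as $0$ if $\delta = 0$.
    The derivation of~\eqref{eq:memory} applies, with $\vartheta_{[s]}$ for $\vartheta_s$, and yields $\|\E(X_s \mid \F_r)\|_p \leq C \rho$.
    We can thus use Lemma~\ref{lemma:maximal} with $\gamma(u) = C$ for $u \leq \Delta$ and $\gamma(u) = C \e^{-(u - \Delta)/\delta^2}$ for $u > \Delta$.
    Since $\int_0^T \gamma \leq C \bigl( \Delta + \min\{\delta^2, T\} \bigr)$,
    we obtain $\|R\|_p \leq C \bigl( \sqrt{\Delta} + \min\{\delta, 1\} \bigr)$, and the theorem follows from Step~1.
\end{proof}

\section{Auxiliary Result for Theorems~\ref{thm:continuous} and~\ref{thm:discrete}}
\label{sec:auxiliary}

The following inequality is of the type proved in~\cite{Ge,Rio,DD}; see Section~\ref{sub:literature}.

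\begin{lemma}
    \label{lemma:maximal}
    Let $p \geq 4$ be an even integer, and let $(X_t)_{0 \leq t \leq T}$ be a real-valued process in $L^p$,
    adapted to a filtration $(\F_t)$, each path of which is bounded and right-continuous.
    Suppose that, for a nonincreasing function $\gamma\colon [0, T] \to [0, \infty)$,
    \[
        \bigl\| \E(X_s \mid \F_r) \bigr\|_p \leq \gamma(s - r), \qquad 0 \leq r \leq s \leq T.
    \]
    Then
    \[
        \left\| \sup_{0 \leq t \leq T} \left| \int_0^t X_s \, \d s \right| \, \right\|_p \leq 4 p A,
        \qquad \text{where } A^2 = T \, \gamma(0) \int_0^T \gamma(u) \, \d u.
    \]
\end{lemma}

\begin{proof}
    Let $S_t = \int_0^t X_s \, \d s$ and $M_t = \max_{r \leq t} S_r$, and let $Y$ be either $S$ or $S - M$.
    In both cases $Y$ is adapted, has Lipschitz paths, starts from $0$, and satisfies $|Y_t| \leq \int_0^T |X_s| \, \d s$.
    As $\|X_s\|_p \leq \gamma(0)$, the number $m = \sup_{t \leq T} \|Y_t\|_p$ is finite.

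    The running maximum $M$ is locally constant on the open set $\{t : S_t < M_t\}$.
    In both cases, therefore, $\dot Y_t = X_t$ for almost every $t$ such that $Y_t \neq 0$.
    It follows that $\frac{\d}{\d t} Y_t^k = k \, Y_t^{k-1} X_t$ almost everywhere, for every integer $k \geq 2$.
    Taking $k = p$ and then $k = p - 1$, we obtain
    \[
        Y_t^p = p \int_0^t Y_s^{p-1} X_s \, \d s
        = p (p-1) \int_0^t \!\! \int_r^t Y_r^{p-2} X_r X_s \, \d s \, \d r.
    \]
    By H\"older's inequality with exponents $\frac{p}{p-2}$, $p$ and $p$, the integrand is bounded in $L^1(\Omega)$, so Fubini's theorem applies.
    Conditioning on $\F_r$ and using H\"older's inequality again, we get
    \[
        \E Y_t^p = p (p-1) \int_0^t \!\! \int_r^t \E \bigl[ Y_r^{p-2} X_r \, \E(X_s \mid \F_r) \bigr] \, \d s \, \d r
        \leq p^2 \, m^{p-2} A^2.
    \]
    The supremum over $t$ gives $m^p \leq p^2 m^{p-2} A^2$, that is, $m \leq p A$.
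    This holds for both choices of $Y$, so
    \[
        \|M_T\|_p \leq \|S_T\|_p + \|S_T - M_T\|_p \leq 2 p A.
    \]
    The same bound for $-X$ controls $\max_{t \leq T} (-S_t)$, and adding the two bounds completes the proof.
\end{proof}

\end{document}
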